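\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\CC{{\mathbb C}}
\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\PP{{\mathbb P}}
\def\lg{{\mathfrak g}}
\def\lp{{\mathfrak p}}
\def\lh{{\mathfrak h}}
\def\la{{\mathfrak a}}
\def\lt{{\mathfrak t}}
\def\lv{{\mathfrak v}}
\def\Kill{\mathrm{Kill}}
\def\hKill{\widehat{\mathrm{Kill}}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title[Killing fields and Calabi--Yau manifolds]{Killing fields of arbitrary holomorphic Cartan geometries and non-K\"ahler Calabi--Yau manifolds}
\author{Claude}
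\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the generic Killing orbits of any holomorphic Cartan geometry on a compact complex manifold $M$ have codimension at most $t(M)+\delta$. Here $t(M)$ counts ratios of holomorphic tensors and is at most the algebraic dimension, and $\delta$ vanishes for models of algebraic type. The bound is sharp. It implies that a balanced Calabi--Yau manifold with semistable tangent bundle and a holomorphic Cartan geometry has infinite fundamental group. Some metric hypothesis is needed: we construct simply connected compact complex manifolds with trivial canonical bundle which carry holomorphic Cartan geometries of algebraic type.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the local symmetries of holomorphic Cartan geometries on a compact connected complex manifold $M$ of dimension $n\geq1$.

Fix a connected complex Lie group $G$ and a closed complex subgroup $P$, with Lie algebras $\lg$ and $\lp$. As in \cite{Du,Me}, we always suppose that $G$ acts faithfully on $G/P$. A \emph{holomorphic Cartan geometry} modeled on $G/P$ consists of a holomorphic principal $P$-bundle $B\to M$ and a $P$-equivariant holomorphic parallelism $\omega:TB\to\lg$ which is the Maurer--Cartan form on the fibers. Its \emph{Killing fields} are the local holomorphic vector fields on $M$ having a $P$-invariant lift to $B$ that preserves $\omega$. They form a local system $\Kill$ of Lie algebras.

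Let $\bar P$ be the Zariski closure of $\Ad(P)$ in $\Aut(\lg)$. The geometry is of \emph{algebraic type} if $\Ad(P)=\bar P$. In general we call
$$\delta=\dim\bar P-\dim P$$
its \emph{defect}. Extending the structure group to $\bar P$ produces a Cartan geometry of algebraic type, the \emph{hull} of $(B,\omega)$ (see Section \ref{s:killing}). We write $\hKill$ for the Killing fields of the hull.

Dumitrescu proved in \cite[Theorem 1.2]{Du} that, for a geometry of algebraic type, the generic orbits of $\Kill$ have dimension at least $n-a(M)$, where $a(M)$ is the algebraic dimension. We treat all models, and we replace $a(M)$ by a smaller invariant.

\begin{defi}
A meromorphic function $f$ on $M$ is \emph{tensorial} if $\sigma_1=f\sigma_2$ for two holomorphic sections $\sigma_1$ and $\sigma_2\neq0$ of a bundle
$$(T^*M)^{\otimes p}\otimes K_M^{-m}\otimes N,$$
where $p,m\geq0$ and $N$ is a line bundle admitting a holomorphic connection. Taking tensor products shows that these functions form a field. Its transcendence degree is the \emph{tensorial dimension} $t(M)$.
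\end{defi}

Clearly $t(M)\leq a(M)$. The difference can be as large as $n$: a projective Calabi--Yau manifold has $t(M)=0$.

\begin{theorem}\label{main}
Let $(B,\omega)$ be a holomorphic Cartan geometry of defect $\delta$ on $M$.

(i) There are a proper $\hKill$-invariant analytic subset $S\subset M$ and tensorial functions $f_1,\dots,f_l$, holomorphic on $M\setminus S$, such that $(f_1,\dots,f_l)$ has constant rank on $M\setminus S$ and the connected components of its fibers are the orbits of $\hKill$.

(ii) $\Kill$ has codimension at most $\delta$ in $\hKill$. Hence its orbits in $M\setminus S$ have dimension at least
$$n-t(M)-\delta .$$

(iii) This bound is optimal. For all $k,\delta\geq0$ there is a manifold $M$ with $t(M)=a(M)=k$, carrying a geometry of defect $\delta$ whose $\Kill$-orbits all have dimension $\dim M-k-\delta$.
\end{theorem}

By (iii), the bound $n-a(M)$ is false for general models. Unlike that bound, Theorem \ref{main} has content for projective manifolds. Recall that a Hermitian metric is \emph{balanced} if its fundamental form is coclosed. We say that a compact connected manifold is \emph{balanced semistable} if it has a balanced metric for which its tangent bundle is semistable of degree zero. K\"ahler manifolds with $c_1=0$ and compact complex parallelizable manifolds are examples.

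\begin{cor}\label{fibration}
If $M\to M'$ is a surjective holomorphic map whose general fiber is balanced semistable, then the generic $\Kill$-orbits have codimension at most $\dim M'+\delta$. In particular, if $M$ is projective and $K_M$ is semiample, this codimension is at most $\kappa(M)+\delta$.
\end{cor}

\begin{cor}\label{tzero}
If $t(M)=0$ and $M$ carries a holomorphic Cartan geometry, of any type, then $\pi_1(M)$ is infinite.
\end{cor}

The application made in \cite{Du} is that a compact K\"ahler Calabi--Yau manifold with a Cartan geometry of algebraic type is finitely covered by a torus. Parallelizable manifolds show that one cannot expect a torus outside the K\"ahler class. What one can ask for is an infinite fundamental group, and we obtain:

\begin{theorem}\label{balanced}
Let $M$ be balanced semistable. Then $t(M)=0$. If $M$ carries a holomorphic Cartan geometry, then $\pi_1(M)$ is infinite, and the hull of the geometry is locally homogeneous on a dense open set.
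\end{theorem}

It is natural to ask whether a trivial canonical bundle alone forces $\pi_1(M)$ to be infinite. This would contain both the simply connected K\"ahler case and the case $a(M)=0$ of \cite{Du}. The answer is no.

\begin{theorem}\label{example}
There is a simply connected compact complex manifold of dimension $50$, with holomorphically trivial canonical bundle, which carries a holomorphic Cartan geometry of algebraic type. Such manifolds also exist in every dimension $n\geq100$.
\end{theorem}

Let us compare these statements with earlier work. Biswas and McKay \cite{BM} removed the algebraic type hypothesis for K\"ahler Calabi--Yau manifolds. Simply connected manifolds of Fujiki class $\mathcal C$ with $c_1=0$ were excluded in \cite{BD-F}, and those with $a(M)=0$ by Biswas, Dumitrescu and McKay \cite{BDM}, in both cases for algebraic type. Corollary \ref{tzero} contains the theorem of \cite{BDM}, and its proof adapts their flatness argument.

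There is a parallel theory for geometric structures of affine type in Gromov's sense, where the link between tensors and local homogeneity goes back to \cite{Du01}. Analogues of Theorem \ref{balanced} are known there, even for Gauduchon metrics \cite{BD-A,BD-N}; see also \cite{BCDG}. Those results do not cover general Cartan geometries, which need not be of affine type. Finally, Dumitrescu and McKay \cite{DM} conjectured that a simply connected compact manifold with a holomorphic Cartan geometry is its own model. The models in Theorem \ref{example} are noncompact, so this fails even when $K_M$ is trivial.

Here is an outline of the proofs. Theorem \ref{main} starts, as in \cite{Du}, from Melnick's Frobenius theorem and Rosenlicht's theorem. To turn the resulting invariants into ratios of tensors we combine two classical devices, the normalizer fibration of a homogeneous space and the Wronskian. The manifolds of Theorem \ref{example} are fibered in tori over a surface $X$ of general type. We first embed a principal $(\CC^*)^6$-bundle over $X$ in a homogeneous space. Some of the normal directions are then filled by a twistor family of tori, whose positivity cancels $K_X$. The others are filled by nonclosed holomorphic one-forms.

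\section{Killing fields and the hull of a Cartan geometry}\label{s:killing}

The form $\omega$ extends to a holomorphic connection on the $G$-bundle $B\times_PG$. Conversely, a Cartan geometry modeled on $Z=G/P$ is the same as a $G$-bundle with a holomorphic connection, together with a section of the associated $Z$-bundle whose covariant derivative is everywhere an isomorphism. On an open cover $(M_i)$ this amounts to a holomorphic cocycle $g_{ij}$ with values in $G$, holomorphic maps $\varphi_i:M_i\to Z$ and holomorphic $\lg$-valued one-forms $\gamma_i$ such that
\begin{equation}\label{gauge}
\varphi_i=g_{ij}\varphi_j,\qquad \gamma_i=\Ad(g_{ij})\gamma_j-dg_{ij}\,g_{ij}^{-1},
\end{equation}
and such that $d\varphi_i+\gamma_i\cdot\varphi_i:TM_i\to\varphi_i^*TZ$ is an isomorphism. The dot denotes the infinitesimal action of $\lg$ on $Z$.

The bundle $E=B\times_P\lg$ has a holomorphic connection $\nabla$ and a surjection $\pi:E\to TM$. The curvature $\Theta=d\omega+\frac12[\omega,\omega]$ is an $E$-valued two-form on $M$. A $P$-invariant vector field on $B$ corresponds under $\omega$ to a section $s$ of $E$. By Cartan's formula it preserves $\omega$ if and only if
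\begin{equation}\label{killing}
\nabla s+\Theta(\pi s,\cdot)=0 .
\end{equation}

We now construct the hull. Since $G$ acts faithfully, $\Ad$ is injective on $P$. Let $\tilde G$ be the universal cover of $G$, and let $P_0\subset\tilde G$ be the closed connected subgroup with Lie algebra $\lp$. The group $\bar P$ preserves $\lp$, so it acts on $\tilde G$ by automorphisms preserving $P_0$. Thus $\tilde G\rtimes\bar P$ acts on $\tilde G/P_0$. Let $\hat G$ be its quotient by the kernel of this action.

An element $q\in P_0$ acts on $\tilde G/P_0$ in the same way as $\Ad(q)\in\bar P$. Moreover $\bar P$ acts faithfully, because $\lg$ embeds in the vector fields on $\tilde G/P_0$. So the stabilizer of the base point in $\hat G$ is $\bar P$. The Lie algebra $\hat\lg$ contains $\lg$ as an ideal, and
$$\hat\lg=\lg+\bar\lp,\qquad \lg\cap\bar\lp=\lp,\qquad \dim\hat\lg/\lg=\delta .$$
The representation of $\bar P$ on $\hat\lg$ is faithful, and it is algebraic since it is a quotient of $\lg\oplus\bar\lp$. As $\lg/\lp=\hat\lg/\bar\lp$, the form $\omega$ extends uniquely to a Cartan connection on $B\times_P\bar P$ with values in $\hat\lg$. (This is an extension functor in the sense of \cite[\S1.5]{CS}.) The resulting geometry is the \emph{hull}.

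The group $\hat G$ may have finitely many components. This is harmless, since on a finite unramified cover of $M$ the hull reduces to the identity components of $\hat G$ and $\bar P$.

\begin{lemma}\label{defect}
$\Kill$ is contained in $\hKill$ with codimension at most $\delta$.
\end{lemma}

\begin{proof}
The bundle $\hat E=B\times_P\hat\lg$ contains $E$ as a parallel subbundle of corank $\delta$. The curvature of the hull is $\Theta$, which takes values in $E$. So if a local section $s$ of $\hat E$ satisfies \eqref{killing}, its image in $\hat E/E$ is parallel. If this image vanishes at one point, then $s$ is a section of $E$.
\end{proof}

We shall use two known facts. First, Killing fields extend along paths, so they are globally defined when $M$ is simply connected \cite{Am}. Second, view the curvature as a function on $B$, and let $J:B\to V$ collect it and its derivatives along $\omega$-constant vector fields up to some order. This is a $P$-equivariant holomorphic map to a sum $V$ of tensor spaces over $\lg$. Melnick's Frobenius theorem \cite[Theorem 3.11]{Me} says that, if the order is large enough, then for every $b\in B$,
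\begin{equation}\label{frobenius}
\ker d_bJ=\{\text{values at $b$ of the lifts of Killing fields}\}.
\end{equation}

\section{Cartan geometries and tensorial dimension}

The first lemma is a form of the Wronskian.

\begin{lemma}\label{wronskian}
Let $\mathcal W$ be a vector bundle on $M$ with a holomorphic connection, and let $\mathcal L\to\mathcal W$ be a nonzero morphism from a line bundle. Then there is a nonzero morphism $\mathcal L^{r}\to(T^*M)^{\otimes p}\otimes N$, for some $r\geq1$, $p\geq0$ and some line bundle $N$ with a holomorphic connection.

Consequently, if $s_1=fs_2$, where $s_1$ and $s_2\neq0$ are holomorphic sections of $\mathcal W\otimes K_M^{-m}$ and $m\geq 0$, then $f$ is tensorial.
\end{lemma}

\begin{proof}
A saturated subsheaf of rank one of $\mathcal W$ is a line bundle, so we may assume that $\mathcal L$ is saturated. Put $\mathcal W_{-1}=0$ and $\mathcal W_0=\mathcal L$. Let $\mathcal W_{j+1}/\mathcal W_j$ be the saturation of the image of the second fundamental form $TM\otimes\mathcal W_j\to\mathcal W/\mathcal W_j$. This sequence stops at a subsheaf $\mathcal W_\infty$ preserved by the connection, which is therefore locally free. Let $r$ be its rank and $N$ its determinant.

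Composing second fundamental forms gives generically surjective morphisms $TM^{\otimes j}\otimes\mathcal L\to\mathcal W_j/\mathcal W_{j-1}$. If the target has rank $r_j>0$, its top exterior power receives a nonzero morphism
$$TM^{\otimes jr_j}\otimes\mathcal L^{r_j}\to\det(\mathcal W_j/\mathcal W_{j-1}).$$
The tensor product of these morphisms proves the first assertion.

For the second, $s_1$ and $s_2$ are sections of $\mathcal L\otimes K_M^{-m}$ for one saturated subsheaf $\mathcal L\subset \mathcal W$ of rank one. Apply the first assertion to the sections $s_1s_2^{r-1}$ and $s_2^r$.
\end{proof}

In the next lemma the model is that of a hull. We drop the hats, so $P$ is an algebraic subgroup of $\Aut(\lg)$. Let $\bar G$ be the Zariski closure of $\Ad(G)$. Modules are finite dimensional and algebraic.

\begin{lemma}\label{embedding}
Every $P$-module $D$ embeds in $W\otimes(\Lambda^n\lg/\lp)^{\otimes m}$ for some $\bar G$-module $W$ and some $m\geq0$. Hence $B\times_PD$ is a subbundle of $\mathcal W\otimes K_M^{-m}$, where $\mathcal W$ has a holomorphic connection.
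\end{lemma}

\begin{proof}
Let $P'$ be the stabilizer of $\lp$ in $\bar G$. Then $\bar G/P'$ is the orbit of the line $\Lambda^n(\lg/\lp)^*$ in $\PP(\Lambda^n\lg^*)$. The identity component $P^0$ is normal in $P'$, so $P'/P^0$ is affine, and so is its finite quotient $P'/P$. Thus $\bar G/P\to\bar G/P'$ is an affine morphism. It follows that the homogeneous line bundle $\mathcal A$ on $\bar G/P$ with fiber $\Lambda^n\lg/\lp$ is ample.

For large $m$, the bundle $(\bar G\times_PD^*)\otimes\mathcal A^m$ is therefore generated by finitely many sections. They lie in a finite dimensional $\bar G$-module $W^*$ of sections. Evaluation at the base point is a $P$-equivariant surjection $W^*\to D^*\otimes(\Lambda^n\lg/\lp)^{\otimes m}$, and we dualize. The bundle $\mathcal W=B\times_PW$ has a connection because $W$ is a $G$-module.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (i) and (ii)]
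We keep working with the hull. Let $V'\subset V$ be the Zariski closure of $J(B)$. Since $M$ is connected, $P$ permutes the irreducible components of $V'$ transitively. By Rosenlicht's theorem \cite{Ro} and generic smoothness, there are a smooth dense $P$-invariant Zariski open set $V''\subset V'$ and invariant regular functions $F_1,\dots,F_l$ on $V''$ such that $\bigcap\ker dF_i$ is everywhere the tangent space to the $P$-orbit.

Let $S\subset M$ be the image of $J^{-1}(V'\setminus V'')$. It is a proper analytic subset, and it is invariant because Killing fields preserve $J$. The functions $F_i\circ J$ descend to holomorphic functions $f_i$ on $M\setminus S$.

We claim that $f_i$ is tensorial. The ideal $\{q\in\CC[V']:qF_i\in\CC[V']\}$ is nonzero and $P$-invariant, so it contains a nonzero finite dimensional $P$-module $D^*$. Define equivariant polynomial maps $u_1,u_2:V'\to D$ by
$$u_1(v)(q)=(qF_i)(v),\qquad u_2(v)(q)=q(v).$$
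Then $s_1=u_1\circ J$ and $s_2=u_2\circ J$ are holomorphic sections of $B\times_PD$ with $s_1=f_is_2$. Also $s_2\neq0$, since $J(B)$ is Zariski dense in $V'$. The claim follows from Lemmas \ref{embedding} and \ref{wronskian}.

Put $f=(f_1,\dots,f_l)$. A tangent vector to $M\setminus S$ lies in $\ker df$ exactly when $dJ$ sends its lifts to vectors tangent to a $P$-orbit. By equivariance, this means that one of its lifts lies in $\ker dJ$. By \eqref{frobenius}, $\ker df$ is thus at each point the space of values of Killing fields. The dimension of this space and the rank of $df$ are lower semicontinuous and add up to $n$, so both are constant on the connected set $M\setminus S$. This proves (i).

The rank of $f$ is at most $t(M)$, and (ii) follows from Lemma \ref{defect}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (iii)]
Suppose first that $k=0$. Take a torus $T=\CC^g/\Lambda$ of algebraic dimension zero, with $g\geq\max(2,\delta)$. Choose a complex linear map $\rho:\CC^{2g}\to\CC^g$ with $\rho(\ZZ^{2g})=\Lambda$, a linear section $\sigma$ of $\rho$, and a subspace $L\subset\CC^g$ of codimension $\delta$. Identify $\CC^{2g}/\ZZ^{2g}$ with the diagonal torus of $GL(2g,\CC)$ by $e(v)=\exp(2\pi iv)$.

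Let $P_1$ be the connected Lie group $\rho^{-1}(L)/(\rho^{-1}(L)\cap\ZZ^{2g})$, acting on $\CC^{2g}$ through $e$, and let $G_1=\CC^{2g}\rtimes P_1$. An integral linear form vanishing on $\ker\rho$ also vanishes on its complex conjugate, and is therefore zero. So $P_1$ is Zariski dense in the diagonal torus, and the defect of $G_1/P_1$ is $\delta$.

Let $M_1=T\times T$, and write $(z,z')$ for the points of its universal cover. The components $\ell_j$ of $2\pi i\sigma(z)$ are linear forms, and at least two of them are nonzero. Choose linear coordinates $y_1,\dots,y_{2g}$ on the universal cover in which every nonzero $\ell_j$ has all its coefficients nonzero. Put $\theta_j=e^{\ell_j}dy_j$. Translation by $(\lambda,\lambda')\in\Lambda^2$ multiplies the coframe $\theta$ by $e(\sigma(\lambda))$. This element lies in $P_1$, since $\sigma(\lambda)\in\ZZ^{2g}+\ker\rho$. Hence $\varphi=0$ and $\gamma=\theta$ define, as in \eqref{gauge}, a Cartan geometry on $M_1$ modeled on $G_1/P_1$.

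By \eqref{killing}, $\xi$ is a Killing field if and only if $\mathcal L_\xi\theta_j=c_j\theta_j$ for a constant vector $c\in2\pi i\rho^{-1}(L)$. This says that the component $\xi_j$ depends only on $y_j$, and that
$$\ell_j(\xi)+\xi_j'(y_j)=c_j .$$
Given $h$, choose $j\neq h$ with $\ell_j\neq0$ and differentiate with respect to $y_h$. We find that $\xi_h$ is constant. The condition on $c$ then shows that $\Kill$ consists of the translations by $L\times\CC^g$. Its orbits have codimension $\delta$.

For $k\geq1$, take $M=M_1\times\PP^k$ and let $G_1\times PGL(k+1,\CC)$ act on $\CC^{2g}\times\PP^k$. The defect is still $\delta$. Choose generators $a_1,a_2$ of the Lie algebra $\mathfrak{sl}(k+1,\CC)$, and define the geometry by
$$\varphi=(0,\mathrm{pr}_{\PP^k}),\qquad\gamma=(\theta,\ a_1dy_1+a_2dy_2).$$
The translations by $L\times\CC^g$ are again Killing fields. Let $(s_1,s_2)$ be any solution of \eqref{killing}. The curvature is pulled back from $M_1$, so $s_1$ comes from a solution on $M_1$. After subtracting a translation we have $s_1=0$, and then $s_2$ is parallel. Thus $s_2$ commutes with the curvature $[a_1,a_2]$ and with all its iterated brackets with $a_1$ and $a_2$. These span a nonzero ideal, so $s_2=0$.

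The orbits therefore have codimension $k+\delta$. Finally $a(M)=k$, and (ii) forces $t(M)=k$.
\end{proof}

\begin{remark}
For $\delta>0$ the geometry on the torus $M_1$ is not translation invariant, although $G_1$ has a faithful linear representation. So the invariance theorem of \cite{BD-T} requires an algebraicity hypothesis on the model.
\end{remark}

\begin{lemma}\label{constant}
If the general fiber of a surjective holomorphic map $M\to M'$ is balanced semistable, then each tensorial function on $M$ is constant on the general fiber.
\end{lemma}

\begin{proof}
Let $F$ be such a fiber. The bundle $TM|_F$ is an extension of a trivial bundle by $TF$, so it is semistable of degree zero. If $N$ has a holomorphic connection, then $c_1(N)$ is represented by a form of type $(2,0)$. Since the metric is balanced, $N|_F$ has degree zero.

On a compact Gauduchon manifold, a vector bundle is semistable if and only if it has approximate Hermite--Einstein metrics \cite{NZ}. Hence tensor products preserve semistability, and $(T^*M)^{\otimes p}\otimes K_M^{-m}\otimes N$ is semistable of degree zero on $F$. If $\sigma_1/\sigma_2$ were nonconstant on $F$, this bundle would contain an invertible subsheaf with two independent sections. Such a subsheaf has a nonzero section with zeros, so it has positive degree. This is impossible.
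\end{proof}

\begin{proof}[Proof of Corollary \ref{fibration}]
By Lemma \ref{constant}, the map $(f_1,\dots,f_l)$ of Theorem \ref{main} has rank at most $\dim M'$. For the last assertion use the Iitaka fibration. Its general fiber has torsion canonical bundle, and is balanced semistable by Yau's theorem.
\end{proof}

\section{Cartan geometries and the fundamental group}

\begin{proof}[Proof of Corollary \ref{tzero}]
Suppose that $\pi_1(M)$ is finite, and replace the geometry by its hull. By Theorem \ref{main}, Killing fields span $TM$ on a dense open set. They are globally defined on the compact universal cover $\tilde M$. So the Lie algebra $\lv$ of holomorphic vector fields on $\tilde M$ spans $T\tilde M$ generically.

\emph{There are no nonzero holomorphic forms of positive degree on $\tilde M$.} By contraction with elements of $\lv$, it is enough to treat one-forms. Let $\lv_0\subset\lv$ be the common kernel of all holomorphic one-forms. It is an ideal, since Lie derivatives of one-forms are one-forms. The space of one-forms is dual to $\lv/\lv_0$, so there is a $\lv/\lv_0$-valued one-form $\theta$ with $\theta(\xi)=\xi\bmod\lv_0$ for $\xi\in\lv$. Evaluating on pairs of elements of $\lv$ gives $d\theta+\frac12[\theta,\theta]=0$. Thus $\theta$ is the pull-back of the Maurer--Cartan form by a holomorphic map from $\tilde M$ to a simply connected complex Lie group. Such a group is Stein \cite{MM}, so the map is constant and $\theta=0$.

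In particular, a holomorphic connection on a line bundle over $\tilde M$ is flat, and the bundle is trivial.

\emph{The geometry is flat.} As in \cite{BDM}, we contract the curvature with a vector field $\xi\in\lv$. Suppose that the image $I$ of $\Theta(\xi,\cdot):T\tilde M\to E$ has rank $k>0$. There are nonzero morphisms
$$\Lambda^kT\tilde M\to\det I\to\Lambda^kE .$$
The first one shows that $\det I$ has a nonzero section. By Lemma \ref{wronskian} and contraction with vector fields, the second one gives a nonzero morphism $(\det I)^r\to\mathcal O$. Hence $\det I$ is trivial, and the first morphism is a nonzero holomorphic $k$-form. This is impossible, so $\Theta=0$.

The Killing fields of a flat geometry span every tangent space, so $K_{\tilde M}^{-1}$ is globally generated. It is not trivial, since $\tilde M$ has no holomorphic $n$-form. Let $d$ be the degree of $\tilde M\to M$. Taking norms of sections shows that $K_M^{-d}$ is globally generated and has a nonzero section with zeros. It therefore has two independent sections. Their ratio is a nonconstant tensorial function, which contradicts $t(M)=0$.
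\end{proof}

\section{Cartan geometries and non-K\"ahler Calabi--Yau manifolds}

\begin{proof}[Proof of Theorem \ref{balanced}]
Lemma \ref{constant}, with $M'$ a point, gives $t(M)=0$. Now apply Theorem \ref{main} and Corollary \ref{tzero}.
\end{proof}

For K\"ahler manifolds this gives back the theorem of \cite{Du,BM}. Indeed, a finite cover is a product $T\times F$, where $T$ is a torus and $F$ is simply connected without holomorphic vector fields. The Killing fields of the hull extend to $\tilde T\times F$ and span its generic tangent space, so $F$ is a point.

The rest of the section proves Theorem \ref{example}, and does not use the previous results. Several ingredients are borrowed. The base comes from one of Hirzebruch's Kummer covers of the plane \cite{Hi}. The varying tori are of the kind introduced by Blanchard \cite{Bl} and studied by Sommese \cite{So}. Torus bundles whose curvature is a holomorphic two-form appear, over a K3 surface, in \cite[\S6]{BD-N}. The triangular group acting on our model was suggested by Nagata's unipotent actions, as interpreted by Mukai \cite{Mu}.

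\subsection*{The surface}
Let $W\subset\CC^6$ be a three-dimensional subspace on which any three coordinates are independent. A nonzero vector of $W$ has at most two zero entries, and a nonzero vector of $W^\perp$ has at least four nonzero entries. The surface
$$X_0=\{[x_1:\dots:x_6]\in\PP^5:(x_1^6,\dots,x_6^6)\in W\}$$
is a smooth complete intersection of three sextics. It is simply connected and $K_{X_0}=\mathcal O(12)$. It is an abelian cover of the plane $\PP(W)$, branched along six lines in general position.

Let $\varepsilon\in\mu_6$ act by $[\varepsilon x_1:\varepsilon^{-1}x_2:x_3:\dots:x_6]$. The action is free outside the nonempty finite set $\{x_1=x_2=0\}$, which it fixes. At these points $x_1,x_2$ give local coordinates, so $X_0/\mu_6$ has singularities of type $A_5$. Let $X$ be its minimal resolution, and let $L$ be the pull-back to $X$ of $\mathcal O_{\PP(W)}(1)$.

Since $\mu_6$ has fixed points, $X_0/\mu_6$ is simply connected \cite{Ar}, and hence so is $X$. The resolution is crepant and the quotient map is unramified in codimension one. So $K_X\otimes L^{-2}$ is numerically trivial, and by simple connectedness
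\begin{equation}\label{canonical}
K_X=L^2 .
\end{equation}

\begin{lemma}\label{forms}
For each $p\leq76$ there is a $p$-dimensional space $\Sigma$ of holomorphic two-forms on $X$ such that $\Sigma\oplus\bar\Sigma\subset H^2(X,\CC)$ is defined over $\QQ$.
\end{lemma}

\begin{proof}
The group $\mu_6^6$ acts on $X_0$. Consider a character $a=(a_1,\dots,a_6)$ with $0\leq a_i\leq5$ and $\sum a_i=6$, having $k\geq4$ nonzero entries. The $a$-part of the direct image of the constant sheaf under $X_0\to\PP(W)$ is the extension by zero of a rank one local system on the complement of $k$ lines. This complement has Euler characteristic $3-2k+\binom k2=\binom{k-2}2$. The $a$-part of $H^j(X_0,\CC)$ is zero for $j\neq2$. So the eigenspace $H^2(X_0,\CC)_a$ has dimension $\binom{k-2}2$.

The Poincar\'e residue identifies holomorphic two-forms with sections of $\mathcal O(12)$, and shifts characters by $(1,\dots,1)$. Put $b_i=a_i-1$ if $a_i\neq0$, and $b_i=5$ otherwise. The monomial $\prod x_i^{b_i}$ has degree $36-6k$. Multiply it by the homogeneous polynomials of degree $k-4$ on $W$, evaluated at $(x_i^6)$. We get $\binom{k-2}2$ independent forms of character $a$. Thus $H^2(X_0,\CC)_a$ is entirely of type $(2,0)$.

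If $a_1=a_2$, this eigenspace lies in $H^2(X_0/\mu_6)$, which is a Hodge substructure of $H^2(X)$. The characters with $a_1=a_2$ are as follows.
$$\begin{array}{c|cccc}
\text{entries}&111111&211110&311100&221100\\ \hline
\text{number of characters}&1&12&16&18\\
\text{dimension of each eigenspace}&6&3&1&1
\end{array}$$
The sum of their eigenspaces has dimension $76$ and is defined over the imaginary quadratic field $\QQ(\mu_6)$. Any subspace $\Sigma$ defined over this field has the required property.
\end{proof}

We next describe $X$ by homogeneous coordinates. From now on write $x=(z_0,\dots,z_6,x_3,\dots,x_6)\in\CC^{11}$, and define $m(x)\in\CC^6$ by
$$m_1=\prod_{j=0}^6z_j^{6-j},\qquad m_2=\prod_{j=0}^6z_j^{j},\qquad m_i=x_i^6\quad(3\leq i\leq6).$$
Let $H\subset(\CC^*)^{11}$ be the subgroup of elements for which, for some $\lambda\in\CC^*$,
$$x_3=\dots=x_6=\lambda,\qquad z_0\cdots z_6=\lambda^2,\qquad m_1=\lambda^6 .$$
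It is a torus $(\CC^*)^6$, with coordinates $\lambda,z_0,\dots,z_4$. All the $m_i$ restrict to the character $\chi=\lambda^6$ of $H$.

Let $C\subset\CC^{11}$ be the set of points where $m(x)\in W$, where $(x_3,\dots,x_6)\neq0$, and where the vanishing $z_j$ are among two consecutive ones. Then $C$ is a principal $H$-bundle over $X$. To see this, normalize one of $x_3,\dots,x_6$ to be $1$. What remains is the action of the subgroup $\{\lambda=1\}$ on the $z_j$. This is the usual toric presentation of the minimal resolution of $\CC^2/\mu_6$, in which the invariants $x_1^6$, $x_2^6$, $x_1x_2$ become $m_1$, $m_2$, $z_0\cdots z_6$.

The divisors $\{z_1=0\},\dots,\{z_5=0\}$ of $X$ are sums of exceptional curves, and no two have a common component. Together with $\{x_3=0\}$ they give six independent cohomology classes. Hence
\begin{equation}\label{chern}
c_1:\operatorname{Hom}(H,\CC^*)\otimes\QQ\longrightarrow H^2(X,\QQ)\quad\text{is injective.}
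\end{equation}
The purpose of dividing by $\mu_6$ was to obtain these six classes.

\subsection*{The model}
Let $Q$ be a $6\times3$ matrix whose columns span $W^\perp$. Put $\Delta(x)=\operatorname{diag}(m(x))$ and $\Phi(x)=\Delta(x)Q$. For a $6\times5$ matrix $Y$, let $u(Y)$ be the row vector of its signed maximal minors, so that $u(Y)Y=0$. Define a column vector
$$w(x,Y)=\big(u_i(Y)\,m_i(x)\big)_{i=1,2,3}\in\CC^3 .$$
Consider the affine space with the following five blocks of coordinates:
\begin{gather*}
(\Pi,q)\in M_{5\times3}(\CC)\times\CC^3,\qquad x\in\CC^{11},\qquad Y\in M_{6\times5}(\CC),\\
A\in M_{3\times3}(\CC),\qquad(\eta,\zeta)\in(\CC^3)^*\times\CC .
\end{gather*}
Let $Z$ be the subset where $\Pi$ has rank $3$, $q\neq0$, and
\begin{equation}\label{model}
Y\Pi=\Phi(x),\qquad Aq=w(x,Y),\qquad\eta q=0 .
\end{equation}
It is a tower of affine bundles over the space of pairs $(\Pi,q)$. So $Z$ is smooth and connected, of dimension $18+11+12+6+3=50$.

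The group $R=(\CC^*)^{11}\times GL(5,\CC)\times GL(3,\CC)$ acts on $Z$. For an element $(h,g,g')$ put $\kappa=\det\Delta(h)/\det g$, and send $(\Pi,q,x,Y,A,\eta,\zeta)$ to
$$\big(g\Pi,\ g'q,\ hx,\ \Delta(h)Yg^{-1},\ \kappa Ag'^{-1},\ \kappa^2\eta g'^{-1},\ \kappa\zeta\big).$$
This preserves \eqref{model}, because $w$ is multiplied by $\kappa$. The vector group $\CC^6$ also acts on $Z$. An element $s=(a,b)\in\CC^3\times\CC^3$ changes only the last block, by
$$\tau_s:\qquad\eta\mapsto\eta+\det(a,Aq,A\,\cdot\,),\qquad\zeta\mapsto\zeta+b^{T}Aq .$$
These formulas show that $\tau_s$ commutes with $R$.

\begin{lemma}\label{homogeneous}
There is a connected linear algebraic group $G$, acting faithfully and transitively on $Z$, which contains the $\tau_s$ and the transformations induced by $R$.
\end{lemma}

\begin{proof}
Give the five blocks the weights $1,d,d^2,d^3,d^4$, with $d$ large. Consider the automorphisms of the affine space that fix the first block and add to every other coordinate a polynomial in the preceding blocks, of weighted degree at most the weight of that coordinate. They form a unipotent algebraic group normalized by $R$. Every polynomial of ordinary degree at most $d$ in the preceding blocks is allowed. Let $U$ be the closed subgroup preserving the variety \eqref{model}. It is unipotent, hence connected, and it contains the $\tau_s$.

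Let $G$ be the quotient of $U\rtimes R$ by the kernel of its action on $Z$. Since $R$ is transitive on the pairs $(\Pi,q)$, it remains to show that $U$ is transitive on the fiber of $Z$ over a pair $(\Pi_0,q_0)$.

Choose a $3\times5$ matrix $\Xi$ with $\Xi\Pi_0=I$, and a row vector $\ell$ with $\ell q_0=1$. Put
$$e_1=\det(\Xi\Pi),\qquad e_2=\ell q,\qquad e=e_1e_2,\qquad\Pi^\sharp=\operatorname{adj}(\Xi\Pi)\,\Xi,$$
so that $\Pi^\sharp\Pi=e_1I$. Given constants $x_*,Y_*,A_*,\eta_*,\zeta_*$, define successively
\begin{align*}
x'&=x+e^2x_*,\\
Y'&=Y+ee_2\,\Phi_1\Pi^\sharp+e\,Y_*(e_1I-\Pi\Pi^\sharp),\\
A'&=A+e_1w_1\ell+A_*(e_2I-q\ell),\\
\eta'&=\eta+\eta_*(e_2I-q\ell),\qquad\zeta'=\zeta+\zeta_* .
\end{align*}
Here $\Phi_1$ and $w_1$ are defined by
$$\Phi(x')-\Phi(x)=e^2\Phi_1,\qquad w(x',Y')-w(x,Y)=e\,w_1 .$$
They are polynomial, since $x'-x$ is divisible by $e^2$ and $Y'-Y$ by $e$. This substitution leaves $Y\Pi-\Phi(x)$, $Aq-w(x,Y)$ and $\eta q$ unchanged. Its degree is bounded independently of the constants, so it belongs to $U$ for large $d$.

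Over $(\Pi_0,q_0)$ we have $e_1=e_2=1$. There we can add to $x$ any vector, then to $Y$ any matrix annihilating $\Pi_0$, then to $A$ and $\eta$ anything annihilating $q_0$, and to $\zeta$ any number. So $U$ is transitive on the fiber.
\end{proof}

Thus $Z=G/P$ is a model of algebraic type. Embed $H$ in the center of $R$ by $h\mapsto(h,\chi(h)I,\chi(h)I)$. Then $\kappa=\chi$ on $H$, so $H$ fixes the coordinates $Y$ and $A$.

Choose $Y_0$ with $u(Y_0)=(1,\dots,1)$. Its columns form a basis of the hyperplane of vectors with sum zero. Let $x\in C$. Since $m(x)\in W$, the columns of $\Phi(x)$ lie in this hyperplane, so $\Phi(x)=Y_0\Pi(x)$ for a unique matrix $\Pi(x)$. At most two of the $m_i(x)$ vanish. Hence $\Delta(x)$ is injective on $W^\perp$, so that $\Pi(x)$ has rank $3$, and the vector $q(x)=(m_1,m_2,m_3)^T$ is nonzero. We obtain an $H$-equivariant embedding
$$\iota:C\to Z,\qquad\iota(x)=(\Pi(x),q(x),x,Y_0,I,0,0).$$

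The transformation $\tau_s$ fixes $\iota(x)$ if and only if $s$ lies in
$$F_x=\{(a,b)\in\CC^6:a\in\CC q(x),\ b^Tq(x)=0\}.$$
This space depends only on the image of $x$ in $X$. We get a subbundle $F=L^{-1}\oplus\ker(\mathcal O^3\to L)$ of $\mathcal O_X^6$, of rank $3$. It satisfies
\begin{equation}\label{F}
\det F=L^{-2},\qquad F_x\cap\{(a,\bar a):a\in\CC^3\}=0 .
\end{equation}
The second equality holds because $a=cq$ implies $\bar a^Tq=\bar c\,|q|^2$.

The orbit of $(Y_0,I)$ under $R$ is the open set of pairs $(Y,A)$ for which all the $u_i(Y)$ and $\det A$ are nonzero. Choose a subspace $\la$ of the Lie algebra of $R$ which maps isomorphically onto the tangent space of this orbit at $(Y_0,I)$. It has dimension $30+9=39$, and we regard it as a subspace of $\lg$. Let $\dot\tau_s\in\lg$ be the generator of the one-parameter group $(\tau_{cs})_{c\in\CC}$.

\begin{lemma}\label{onto}
For every $x\in C$ the following map is surjective:
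$$T_xC\oplus\CC^6\oplus\la\to T_{\iota(x)}Z,\qquad(v,s,\alpha)\mapsto d\iota(v)+(\dot\tau_s+\alpha)\cdot\iota(x).$$
\end{lemma}

\begin{proof}
Let $(v,s,\alpha)$ be in the kernel. The $(Y,A)$-component gives $\alpha=0$. The $x$-component then gives $v=0$, and the last block gives $s\in F_x$. So the rank is $8+6+39-3=50$.
\end{proof}

\subsection*{The manifold}
Take $\Sigma$ of dimension $45$ as in Lemma \ref{forms}. Put $\lt=\Sigma^*$ and $\Sigma_\ZZ=(\Sigma\oplus\bar\Sigma)\cap H^2(X,\ZZ)$. Restricting linear forms to $\Sigma$ embeds $\Lambda=\operatorname{Hom}(\Sigma_\ZZ,\ZZ)$ as a cocompact lattice in $\lt$. Let $T=\lt/\Lambda$.

The inclusion of $\Sigma_\ZZ$ in $H^2(X,\ZZ)$ is a class $c\in H^2(X,\Lambda)$. Its image in $H^2(X,\lt)$ is represented by the tautological $\lt$-valued holomorphic two-form $\sigma$. Hence there is a holomorphic principal $T$-bundle $D\to X$, with Chern class $\pm c$, which has a holomorphic connection form $\theta$. Indeed, on a good cover write $\sigma=d\beta_i$ and $\beta_j-\beta_i=dt_{ij}$. After adding constants to the $t_{ij}$, the cocycle $t_{ij}+t_{jk}+t_{ki}$ takes values in $\Lambda$ and represents $\pm c$. We glue fiber coordinates by $t_i=t_j+t_{ij}$ modulo $\Lambda$, and put $\theta=dt_i+\beta_i$.

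Let $\hat M=C\times_XD$, a principal $(H\times T)$-bundle over $X$. Since $X$ is simply connected, $\pi_1(\hat M)$ is the cokernel of the Chern class $H_2(X,\ZZ)\to\pi_1(H\times T)$. The classes in \eqref{chern} have type $(1,1)$, so they are independent of $\Sigma\oplus\bar\Sigma$. Thus the transpose of the Chern class is injective over $\QQ$, and $\pi_1(\hat M)$ is finite.

Let $H_c$ be the maximal compact subgroup of $H$. Choose a complex linear identification of the Lie algebra $\lh$ of $H$ with $\CC^6$ under which the Lie algebra of $H_c$ is the real form $\{(a,\bar a)\}$. As $45=6+39$, we can also fix a linear identification $\lt=\lh\oplus\la$. Let $f\in F_x\subset\lh$ act on the corresponding fiber of $\hat M$ through the element
$$\big(\exp f,\ (f,0)\bmod\Lambda\big)\in H\times T .$$
By \eqref{F}, the map $F_x\to H/H_c$ is an isomorphism of real Lie groups. So $H\times T$ is the direct product of the image of $F_x$ and the compact group $H_c\times T$. The fiberwise holomorphic action of $F$ is therefore free and proper, and
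$$M=\hat M/F$$
is a compact complex manifold, fibered in tori over $X$. Its dimension is $2+6+45-3=50$.

The projection $\hat M\to M$ is an affine bundle, so $\pi_1(M)$ is finite. The vertical tangent bundle of $M\to X$ is the pull-back of $((\lh\oplus\lt)\otimes\mathcal O_X)/F$, whose determinant is $L^2$ by \eqref{F}. By \eqref{canonical}, $K_M$ is holomorphically trivial.

\begin{proof}[Proof of Theorem \ref{example}]
We construct on $M$ a Cartan geometry modeled on $Z$. Define
$$\psi:\lh\to G,\quad\psi(s)=\exp(-s)\,\tau_s,\qquad\qquad\Psi:\lt\to\lg,\quad\Psi(s,\alpha)=\dot\psi(s)+\alpha,$$
where $\exp(-s)\in H$ and $\dot\psi$ is the differential of $\psi$ at $0$. Recall that $H$ is central in $R$ and that $R$ commutes with the $\tau_s$. So $\psi$ is a homomorphism, and $\Ad\psi(s)$ fixes the image of $\Psi$ pointwise.

Cover $M$ by contractible open sets $M_i$, each lying over an open set of $X$ on which $D$ is trivialized. The preimage $\hat M_i$ of $M_i$ is contractible. So the fiber coordinate of $D$ has a holomorphic branch $t_i=(s_i,\alpha_i):\hat M_i\to\lh\oplus\la$. We have $\theta=dt_i+\beta_i$, where $\beta_i$ is pulled back from an open set of $X$. Write $x:\hat M\to C$ for the projection. An element $f\in F_x$ acts by
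$$(x,s_i,\alpha_i)\mapsto(\exp(f)\,x,\ s_i+f,\ \alpha_i).$$
Put
$$\varphi_i=\psi(s_i)\,\iota(x),\qquad g_{ij}=\psi(s_i-s_j),\qquad\gamma_i=\Psi(\beta_i)+d\alpha_i .$$
The maps $g_{ij}$ and the forms $\gamma_i$ visibly descend to $M$. So does $\varphi_i$, because
$$\psi(f)\,\iota(\exp(f)x)=\tau_f\,\iota(x)=\iota(x)\qquad(f\in F_x).$$

The $g_{ij}$ form a cocycle, and $\varphi_i=g_{ij}\varphi_j$. On $\hat M_i$ we have $\gamma_i=\Psi(\theta)-\dot\psi(ds_i)$, so $\gamma_i-\gamma_j=-dg_{ij}\,g_{ij}^{-1}$. Since $\Ad(g_{ij})\gamma_j=\gamma_j$, the relations \eqref{gauge} hold.

It remains to examine the covariant derivative. Its pull-back to $\hat M_i$ is
$$d\varphi_i+\gamma_i\cdot\varphi_i=\psi(s_i)_*\big(d\iota\circ dx+\Psi(\theta)\cdot\iota(x)\big).$$
The pair $(dx,\theta)$ identifies the tangent space of $\hat M$ with $T_xC\oplus\lh\oplus\la$. By equivariance of $\iota$, the expression in brackets sends $(v,s,\alpha)$ to
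$$d\iota(v-s\cdot x)+(\dot\tau_s+\alpha)\cdot\iota(x).$$
This is surjective by Lemma \ref{onto}. As $\dim M=\dim Z$, the covariant derivative is an isomorphism at every point of $M$.

So $M$ carries a holomorphic Cartan geometry of algebraic type. Its universal cover is compact, has trivial canonical bundle, and inherits the geometry. This is the required manifold of dimension $50$.

For $0\leq k\leq31$, replace $Z$ by $Z\times\CC^k$, and add the translations of $\CC^k$ to $G$ and to $\la$. Take $\Sigma$ of dimension $45+k\leq76$. The same proof gives examples in all dimensions from $50$ to $81$. Their products cover every dimension $n\geq100$.
\end{proof}

These manifolds carry no balanced metric. Indeed, $L$ is trivial on $C$, so the preimage of a line of $\PP(W)$ is a nonzero effective divisor whose cohomology class vanishes. We do not know whether semistability can be dropped from Theorem \ref{balanced}, as far as $\pi_1(M)$ is concerned, when $K_M$ is trivial. Nor do we know the least dimension in which Theorem \ref{example} holds.

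\end{document}
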